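\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\tL}{\widetilde{\mathcal L}}

\title[Vanishing viscosity limits for two-phase flow]{Singular shocks as vanishing viscosity limits\\ in a nonhyperbolic model of two-phase flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a nonhyperbolic model of incompressible two-phase flow with the standard viscosity $\epsilon u_{xx}$. For Riemann data near opposite pure phases, we prove that the exact viscous solutions converge to the singular shock for all time, with no preparation of the data. We determine the exponential growth rate of the solutions and the division of the delta mass between the phases. The same is proved for curved singular shocks.
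\end{abstract}

\maketitle

\section{Introduction}

Keyfitz, Sanders and Sever \cite{KSS} reduced the one-dimensional two-fluid equations for incompressible flow to the system
\begin{equation}\label{claw}
\beta_t+(vB_1(\beta))_x=0,\qquad v_t+(v^2B_2(\beta))_x=0,
\end{equation}
where
\[
B_1(\beta)=\frac{(\beta-\rho_1)(\beta-\rho_2)}{\beta},\qquad
B_2(\beta)=\frac{\beta^2-\rho_1\rho_2}{2\beta^2}.
\]
Here $\rho_1>\rho_2>0$ are the densities, $\beta\in[\rho_2,\rho_1]$ is a weighted volume fraction, and $v$ is a momentum difference. We write \eqref{claw} as $u_t+f(u)_x=0$ with $u=(\beta,v)$. The characteristic speeds
\[
\lambda_\pm(u)=2vB_2(\beta)\pm v\sqrt{B_1(\beta)B_2'(\beta)}
\]
are real only if $v=0$ or the state is a \emph{pure phase}, that is, $\beta=\rho_1$ or $\beta=\rho_2$. In \cite{KSS} the Riemann problem was solved by means of \emph{singular shocks}, which are discontinuities carrying a delta measure in $v$. Such waves go back to Keyfitz and Kranzer \cite{KK}; see \cite{Keyfitz,Sever07} for surveys.

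The flux of a singular shock has no classical meaning, so these waves are justified by viscous approximation. The basic question is whether the solution of
\begin{equation}\label{visc}
u_t+f(u)_x=\epsilon u_{xx}
\end{equation}
with the given Riemann data converges to the singular shock as $\epsilon\to0$.

Two substitutes for this statement are available. The first uses approximate solutions. They were constructed by Sever \cite{Sever02} for a class of systems with viscosity $\epsilon u_{xx}$, and by Keyfitz, Sever and Zhang \cite{KSZ} for \eqref{claw}. The second uses the Dafermos regularization $\epsilon tu_{xx}$, which reduces the Riemann problem to ordinary differential equations. Schecter \cite{Schecter} found exact Dafermos profiles for the Keyfitz--Kranzer system. Hsu \cite{Hsu} found them for \eqref{claw}, assuming overcompressivity and the existence of two connecting orbits, and obtained their weak limit and growth rate.

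Neither substitute controls the initial value problem for \eqref{visc}. That problem has been treated numerically \cite{SS}, and rigorously for some other systems with delta shocks, such as triangular systems \cite{Joseph}; see also \cite{Boudin} for viscous pressureless gas. For \eqref{claw} we know of no earlier convergence result, and there are two evident obstacles. Every nonhyperbolic constant state is unstable for \eqref{visc}, with growth rate of order $1/\epsilon$. Also, the solution is expected to reach the height $e^{ct/\epsilon}$, so Gronwall's inequality gives no useful comparison with an approximate solution.

In this paper we prove convergence when the two states lie near opposite pure phases. This includes an open set of nonhyperbolic Riemann data, for every density ratio. No approximate solution is used. The main observation is that two exponentials of the primitive of $v$ are supersolutions of the linear equations satisfied by the primitives of the two volume fractions. This gives estimates that are independent of the height of $v$. The exponentials are suggested by the Hopf--Cole transformation \cite{Hopf}, and the identity used in \cite{Joseph} reappears in our limit problem. To find the height, we adapt improvement of flatness by compactness, a method from the regularity theory of phase transitions and free boundaries \cite{Savin,DeSilva}.

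The results are stated in Section \ref{sec_main}, and Section \ref{sec_tools} contains the comparison principles. In Section \ref{sec_outer} we control the solution outside the shock layer, and in Section \ref{sec_inner} inside it. The proofs are completed in Section \ref{sec_complete}.

\section{Main Result}\label{sec_main}

For bounded measurable data with values in $[\rho_2,\rho_1]\times[0,\infty)$, the system \eqref{visc} has a unique global solution which is bounded on bounded time intervals (Lemma \ref{lem_global}). Given states $u_L=(\beta_L,v_L)$ and $u_R=(\beta_R,v_R)$ with $\beta_L\ne\beta_R$, define the shock speed $s$ and the Rankine--Hugoniot deficit $e_0$ by
\[
s(u_R-u_L)-\big(f(u_R)-f(u_L)\big)=(0,e_0).
\]
Let $\bar u(x,t)$ be $u_L$ for $x<st$ and $u_R$ for $x>st$. Set
\[
\mathcal N_L=[\rho_1-\delta,\rho_1]\times[1/N,N],\qquad
\mathcal N_R=[\rho_2,\rho_2+\delta]\times[1/N,N],\qquad
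\kappa=\frac{\rho_1-\rho_2}{2(\rho_1+\rho_2)}.
\]

\begin{main}
Let $\rho_1>\rho_2>0$ and $N\ge1$. There are positive constants $\delta,\gamma,L,C$ with the following property. Let $u_L\in\mathcal N_L$ and $u_R\in\mathcal N_R$. Let $u_\epsilon=(\beta_\epsilon,v_\epsilon)$ solve \eqref{visc} with the Riemann data $\bar u(\cdot,0)$, or with any data in $[\rho_2,\rho_1]\times[0,N]$ that agree with them for $|x|>N\epsilon$. Then for all $\epsilon,t>0$,
\begin{align}
&|u_\epsilon(x,t)-\bar u(x,t)|\le Ce^{-\gamma|x-st|/\epsilon}\quad\text{if }|x-st|\ge L\epsilon,\label{main_outer}\\
&\Big|\int_{|x-st|\le L\epsilon}v_\epsilon(x,t)\,dx-e_0t\Big|\le C\epsilon.\label{main_mass}
\end{align}
In particular, for every $t>0$, as $\epsilon\to0$,
\begin{equation}\label{main_weak}
u_\epsilon(\cdot,t)\rightharpoonup\bar u(\cdot,t)+(0,e_0t)\,\delta_{x=st}
\end{equation}
in the sense of measures. Moreover,
\begin{equation}\label{main_rate}
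\epsilon\log\sup_xv_\epsilon(x,t)\to\kappa e_0t,
\end{equation}
and for every continuous function $\varphi$,
\begin{equation}\label{main_split}
\varphi(\beta_\epsilon)v_\epsilon\rightharpoonup\varphi(\bar\beta)\bar v+
\frac{\rho_1\varphi(\rho_1)+\rho_2\varphi(\rho_2)}{\rho_1+\rho_2}\,e_0t\,\delta_{x=st}.
\end{equation}
\end{main}

For these data $s=O(\delta)$ and $e_0>0$, and the shock is overcompressive: $\mathrm{Re}\,\lambda_\pm(u_R)<s<\mathrm{Re}\,\lambda_\pm(u_L)$.

The proof does not require the two states to be constant. Consider functions $u_L^0:\R\to\mathcal N_L$ and $u_R^0:\R\to\mathcal N_R$, each of which satisfies one of the following conditions.
\begin{enumerate}
\item[(A1)] It is measurable, and its $\beta$-component is identically $\rho_1$ (for $u_L^0$) or $\rho_2$ (for $u_R^0$).
\item[(A2)] It has a bounded holomorphic extension to a strip around $\R$.
\end{enumerate}
Let $u_L(x,t)$ and $u_R(x,t)$ be the solutions of \eqref{claw} with these data. In case (A1) this means that $v$ is the entropy solution of a Burgers equation. In case (A2) it means the local analytic solution. For $i=L,R$ define $U_i$ by $\partial_xU_i=u_i$, $\partial_tU_i=-f(u_i)$ and $U_i(0,0)=0$. The generalized Rankine--Hugoniot conditions, in integrated form, are
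\begin{equation}\label{GRH}
(U_R-U_L)(\xi(t),t)=(0,m(t)).
\end{equation}
They determine a shock curve $\xi(t)$ and a mass $m(t)$.

\begin{thm}\label{thm_curved}
Given $\rho_1,\rho_2,N$, let $\delta$ be sufficiently small, and let $u_L^0,u_R^0$ be as above. Let $u_\epsilon$ solve \eqref{visc} with data $u_L^0$ for $x<0$ and $u_R^0$ for $x>0$. There is $T>0$ such that, for $0<t<T$, we have $m(t)>0$, and \eqref{main_weak}--\eqref{main_split} hold with $st$ replaced by $\xi(t)$ (also in the definition of $\bar u$) and $e_0t$ replaced by $m(t)$. If both functions satisfy $\mathrm{(A1)}$, then $T=\infty$.
\end{thm}

\begin{rmk}
The rate $\kappa e_0$ is also the one determined by the matching conditions for the Dafermos profile in \cite[Section 5.3]{Hsu}. These read $\tau_{10}+\tau_{20}=e_0$ and $\kappa_0=B_2(\rho_1)\tau_{10}=-B_2(\rho_2)\tau_{20}$, and they give $\kappa_0=\kappa e_0$. The formula in the main theorem of the arXiv version of \cite{Hsu} omits a factor $1/2$.
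\end{rmk}

\begin{rmk}
We do not treat the whole overcompressive region, and our $\delta$ is not explicit. We expect that some restriction is necessary. The fundamental solution of \eqref{visc} linearized at $u_L$ is exponentially large in the cone $|x/t-\mathrm{Re}\,\lambda_\pm|<|\mathrm{Im}\,\lambda_\pm|$. The data $\rho_1=2$, $\rho_2=1$, $u_L=(3/2,1)$, $u_R=(4/3,1)$ are overcompressive with $s=0$, but $\lambda_\pm(u_L)=(1\pm i\sqrt8)/9$, so this cone extends to the left of the shock. We make no claim about the nonlinear problem for such data.
\end{rmk}

\section{Potentials and Comparison Principles}\label{sec_tools}

Replacing $(x,t)$ by $(x/\epsilon,t/\epsilon)$, we take $\epsilon=1$ until Section \ref{sec_complete}. All constants may depend on $\rho_1$ and $\rho_2$. Put
\[
a=\frac{\rho_1-\beta}{\rho_1-\rho_2}\in[0,1],\qquad
G(a)=-\frac{B_1(\beta)}{\rho_1-\rho_2},\qquad b(a)=B_2(\beta),\qquad
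b_i=\frac{\rho_1-\rho_2}{2\rho_i}.
\]
Then $G\ge0$, $G(0)=G(1)=0$ and $G'=2b$. The function $b$ decreases from $b(0)=b_1$ to $b(1)=-b_2$, and $1/\kappa=1/b_1+1/b_2$. We now write $u=(a,v)$, so that \eqref{visc} becomes
\begin{equation}\label{av}
a_t+(vG(a))_x=a_{xx},\qquad v_t+(b(a)v^2)_x=v_{xx}.
\end{equation}
Let $\cH=\partial_t-\partial_x^2$. A solution has \emph{potentials} $P,V$, unique up to constants, such that
\begin{equation}\label{pot}
P_x=a,\qquad V_x=v,\qquad \cH P=-vG(a),\qquad \cH V=-b(a)v^2.
\end{equation}
We only consider solutions with $0\le a\le1$ and $v\ge0$. Thus $P$, $x-P$ and $V$ are nondecreasing in $x$. For every real $c$,
\begin{equation}\label{expV}
\cH e^{cV}=-c\,(b(a)+c)\,v^2e^{cV}.
\end{equation}
In particular $e^{-b_1V}$ and $e^{b_2V}$ are subcaloric.

\subsection{Two Supersolutions}
Set $k=(\rho_1-\rho_2)/(2\rho_1)=\min(b_1,b_2)$ and
\[
q=\frac{vG(a)}a=v\,\frac{\beta-\rho_2}{\beta},\qquad
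\tilde q=\frac{vG(a)}{1-a}=v\,\frac{\rho_1-\beta}\beta,\qquad
\cL=\cH+q\partial_x,\qquad \tL=\cH-\tilde q\partial_x.
\]
Both $q$ and $\tilde q$ are nonnegative smooth functions of $u$.

\begin{lem}\label{lem_key}
Every solution satisfies
\[
\cL P=0,\qquad \cL e^{kV}\ge0,\qquad \tL(P-x)=0,\qquad \tL e^{-kV}\ge0.
\]
\end{lem}

\begin{proof}
The equalities restate \eqref{pot}. By \eqref{expV}, the other two expressions are $kv^2e^{kV}$ and $kv^2e^{-kV}$ multiplied, respectively, by
\begin{align*}
\frac{G}{a}-b-k&=\frac{\rho_2}{2\rho_1}\Big(\frac{\rho_1}\beta-1\Big)^2,\\
\frac{G}{1-a}+b-k&=\Big(\frac{\rho_1}\beta-1\Big)\Big(1-\frac{\rho_2}{2\beta}-\frac{\rho_2}{2\rho_1}\Big).
\end{align*}
Both are nonnegative for $\rho_2\le\beta\le\rho_1$.
\end{proof}

We will use two symmetries. The \emph{scaling} $(P,V)\mapsto(r^{-1}P,V)(rx,r^2t)$ preserves \eqref{pot}. The \emph{reflection}
\[
(P,V)\mapsto\big(P(-x,t)+x,\,-V(-x,t)\big)
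\]
replaces $a$ by $1-a$ and $G$ by $G(1-\cdot)$. It exchanges $b_1$ with $b_2$, and it exchanges the two halves of Lemma \ref{lem_key}, with the same $k$. We make no further use of the formula for $G$, so every statement below has a reflected version with the same proof.

\subsection{Interior Estimates and Global Existence}
Let $Q_r(x_0,t_0)=[x_0-r,x_0+r]\times[t_0-r^2,t_0]$ and $Q_r=Q_r(0,0)$. We recall two classical estimates.
\begin{enumerate}
\item[(E1)] If $V$ is a smooth scalar function with $|\cH V|\le AV_x^2$ and $\operatorname{osc}V\le K$ in $Q_1$, then $|V_x|\le C(A,K)$ in $Q_{1/2}$. See \cite[Chapter V, \S3]{LSU}.
\item[(E2)] If $Z$ is scalar or vector valued, $Z$ and $Z_x$ are bounded, and $|\cH Z|\le A|Z_x|+A'$ in $Q_1$ in the weak sense, then $|Z_x|\le C(A)(\sup_{Q_1}|Z|+A')$ in $Q_{1/2}$. This follows from the interior $W^{2,1}_p$ estimates for $\cH$ \cite[Chapter IV]{LSU}.
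\end{enumerate}
Where a solution of \eqref{av} is bounded, standard bootstrapping gives interior bounds for all its derivatives.

\begin{lem}\label{lem_global}
For measurable data with values in $[0,1]\times[0,N]$, the system \eqref{av} has a unique global mild solution which is bounded on bounded time intervals. It is smooth for $t>0$, and $0\le a\le1$ and $0\le v\le C(N,T)$ for $t\le T$.
\end{lem}

\begin{proof}
Extend $G$ smoothly to $\R$. The contraction principle in $L^\infty$ gives a unique local solution, with a lifespan and a bound depending only on $N$. It is smooth for $t>0$ and continues as long as it stays bounded. Each of $a$, $1-a$, $v$ solves a linear equation $w_t+(cw)_x=w_{xx}$ with bounded $c$, and so remains nonnegative. The subcaloric functions $e^{-b_1V}$ and $e^{b_2V}$ lie below the heat flows of their initial values. Since $V(\cdot,0)$ is $N$-Lipschitz, this gives $|V(x,t)-V(x,0)|\le C(N)(1+t)$. Now (E1) bounds $v$ on bounded time intervals.
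\end{proof}

\subsection{Regions of Nearly Pure Phase}
The next lemma says that $v$ cannot concentrate where $P$ is nearly constant. Nothing is assumed about $V$ on the bottom or on the right side of the rectangle.

\begin{lem}\label{lem_pure}
Suppose that $|P|\le\eta$ on $D=[-l,0]\times[-1,0]$ and that $|V|\le K$ on the side $x=-l$. For each $\tau\in(0,1)$ there is $C=C(l,K,\tau)$ such that
\begin{equation}\label{KO}
|x|\le C\big(\eta+e^{-kV}\big)\qquad\text{in }D\cap\{t\ge-\tau\}.
\end{equation}
For each compact $D'\subset(-l,0)\times(-1,0]$ there are $\eta_0,C'>0$, depending on $l,K,D'$, such that $\eta\le\eta_0$ implies
\begin{equation}\label{purebounds}
|V|+v\le C',\qquad a\le C'\eta\qquad\text{on }D'.
\end{equation}
\end{lem}

\begin{proof}
Fix a smooth caloric function $\phi$ on $D$ which vanishes on the bottom and on the right side, and satisfies $0<\phi(-l,t)\le e^{-kK}$ for $t>-1$. Choose $c>0$ with $c|\phi_x|\le1$, and let $h=\eta-x-c\phi$. Then $h_x\le0$, so $\tL h\ge0$. We have $P-x-ce^{-kV}\le h$ on the parabolic boundary of $D$. By Lemma \ref{lem_key} and the maximum principle, the same holds in $D$. Hence
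\[
\phi\le e^{-kV}+2\eta/c.
\]
By the strong maximum principle and Hopf's lemma, $\phi\ge c'|x|$ for $t\ge-\tau$. This proves \eqref{KO}.

For small $\eta$, \eqref{KO} bounds $V$ from above in a neighborhood of $D'$, and $V\ge-K$ by monotonicity. Then (E1) bounds $v$, and (E2) applied to $\cL P=0$ bounds $a$.
\end{proof}

\section{The Solution Outside the Shock Layer}\label{sec_outer}

In this section and the next, $u$, $u_L$, $u_R$ are three solutions of \eqref{av} with data in $[0,1]\times[0,N]$, and we assume the following.
\begin{enumerate}
\item[(H)] At $t=0$ we have $u=u_L$ for $x<-N$ and $u=u_R$ for $x>N$. On $\R\times(0,T)$, where $T\le\infty$,
\[
a_L,\ |\partial_xa_L|,\ 1-a_R,\ |\partial_xa_R|\le\delta,\qquad 1/N\le v_L,v_R\le N.
\]
\end{enumerate}
All statements refer to times $t<T$, and no constant depends on $T$. The number $\delta>0$ is small.

\subsection{The Shock Curve}
Normalize $V(0,0)=0$. Choose the potentials $(P_L,V_L)$ and $(P_R,V_R)$ to agree with $(P,V)$ at $t=0$ for $x<-N$ and $x>N$, respectively. Since $\frac12\le\partial_x(P_R-P_L)\le1$, we can define $X(t)$ and $M(t)$ by
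\begin{equation}\label{XM}
P_L(X(t),t)=P_R(X(t),t),\qquad M(t)=(V_R-V_L)(X(t),t).
\end{equation}
By (H) and \eqref{pot},
\begin{equation}\label{Xslow}
|X(0)|\le4N,\qquad |\partial_tP_L|+|\partial_tP_R|+|X'|\le C\delta.
\end{equation}
Also $-C\le\cH V_L\le-k/(2N^2)$, so Duhamel's formula gives
\[
-2N\sqrt\tau-C\tau\le V_L(x,t+\tau)-V_L(x,t)\le2N\sqrt\tau-\frac{k\tau}{2N^2}.
\]
The reflected inequalities hold for $V_R$. Thus $V_L$ and $V_R$ have bounded oscillation on sets of bounded diameter, and for some $\mu=\mu(N)>0$,
\begin{equation}\label{drift}
V_L(X(t),t)\le C-\mu t,\qquad V_R(X(t),t)\ge\mu t-C,\qquad M(t)\le C(1+t).
\end{equation}

\subsection{Barriers}
Define $\gamma$ and $\ell$ by $\gamma=k/(6N)$ and $e^{\gamma\ell}=2N/\gamma$. For a large number $R$, put
\[
z=x-X(t),\qquad E=e^{\gamma(z+R)},\qquad W=P-P_L,\qquad Y=V-V_L.
\]

\begin{prop}\label{prop_outer}
There are $R$ and $C$, depending only on $N$, such that for all sufficiently small $\delta$,
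\[
|W|,\,|Y|\le E\quad\text{for }z\le-R,\qquad |u-u_L|\le CE\quad\text{for }z\le-R-2.
\]
The reflected estimates hold for $P-P_R$, $V-V_R$ and $u-u_R$ on the right.
\end{prop}

\begin{proof}
We choose first a small $\eta\in(0,1)$, then a large $R$, and then a small $\delta\le\eta$. Constants $C$ depend only on $N$, and constants $C_R$ also on $R$. Write $q_L=q(u_L)$. We may assume $|X'|\le\gamma$ and $q_L\ge6\gamma$. For a function of $z$ we have $\cH h=-X'h'-h''$. From \eqref{pot},
\begin{align}
\cH W&=-qW_x+a_L(q_L-q)=-q_LW_x+a(q_L-q),\label{eqW}\\
\cH Y&=-b(a)(v+v_L)Y_x+\big(b(a_L)-b(a)\big)v_L^2.\label{eqY}
\end{align}

Suppose that on a time interval $[0,T']$ we have
\begin{equation}\label{boot}
|W|\le\eta E,\qquad|Y|\le E\qquad\text{for }z\le-R,
\end{equation}
together with the reflected bounds for $z\ge R$. We will show that all these bounds improve by a factor $\frac12$. This suffices, for the following reason. The pair $Z=(W,Y)$ solves a linear system $\cH Z=AZ_x$, with $A$ bounded on bounded time intervals, and its Lipschitz initial data vanish for $z<-5N$. Duhamel iteration in the norm $\sup e^{-x}(|Z|+|Z_x|)$ shows that $Z=O(e^x)$ on bounded time intervals. As $\gamma<1$, the suprema of $|W|/E$ and $|Y|/E$ over $z\le-R$ are continuous in $t$, and they vanish at $t=0$.

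This decay, and the at most linear growth of $Z$, also ensure that the extrema used below are attained. By reflection we need only improve the bounds on the left.

\smallskip
\emph{Step 1: derivatives in the far field.} We have $v\le C$ for $z\le-R-1$. For $t\le1$ this is Lemma \ref{lem_global}, and for $t\ge1$ it follows from \eqref{boot} and (E1). Hence $|\cH Z|\le C|Z_x|$ there. We apply (E2), extending $Z$ by zero to negative times in $x<-N$, and obtain
\begin{equation}\label{far}
|u-u_L|+|q-q_L|\le CE\qquad\text{for }z\le-R-2.
\end{equation}

\emph{Step 2: a lower bound for $W$.} We claim that
\begin{equation}\label{Wlow}
W\ge-\sqrt\delta\,E\qquad\text{for all }z.
\end{equation}
Otherwise $W+\sqrt\delta E$ has a negative minimum at a positive time. At that point $0\le a=a_L-\gamma\sqrt\delta E$. Thus $a\le\delta$ and $E\le\sqrt\delta/\gamma$, so $z\le-R-2$. By \eqref{eqW} and \eqref{far},
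\[
\cH(W+\sqrt\delta E)\ge\big(6\gamma^2\sqrt\delta-C\delta-2\gamma^2\sqrt\delta\big)E>0,
\]
which is impossible at a minimum.

\smallskip
\emph{Step 3: an upper bound for $W$ across the shock.} By \eqref{far}, there is $R_1$ with $R+2\le R_1\le R+C$ such that $q\ge3\gamma$ for $z\le-R_1$. Define $h(z)$ by $h(-\infty)=0$ and
\[
h'(z)=e^{\gamma(z+R_1)}\quad(z\le-R_1),\qquad h'(z)=e^{-2\gamma(z+R_1)}\quad(z\ge-R_1).
\]
For $z\le R$, both $h$ and $h'$ lie between $C_R^{-1}\min(1,E)$ and $C_R\min(1,E)$. We have
\begin{equation}\label{Lh}
\cL h=(q-X')h'-h''\ge\gamma h',\qquad \cL W=a_L(q_L-q)\le C\delta\min(1,E).
\end{equation}
For $z\ge-R-2$ these inequalities use nothing about $q$ except its sign. At $z=-R_1$ the first holds with either one-sided value of $h''$, which is enough for the maximum principle. By Lemma \ref{lem_key}, for small $\delta$ and every $c>0$,
\[
\cL\big(W-\sqrt\delta\,h-ce^{kV}\big)<0\qquad\text{for }z\le R.
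\]
At $t=0$ we have $W=0$ for $z\le-5N$, while $W\le z+5N$ and $V\ge z/N-C$ for $z\ge-5N$. On $z=R$, the reflection of \eqref{boot} and \eqref{drift} give $W\le R+1$ and $V\ge R/N+\mu t-C$. So there is $c_0$, \emph{independent of $R$}, such that
\begin{equation}\label{bdry}
W\le c_0e^{kV}\quad\text{at }t=0,\qquad W\le c_0e^{-k\mu t}e^{kV}\quad\text{on }z=R.
\end{equation}
The maximum principle and reflection now give
\begin{align}
W&\le\sqrt\delta\,h+c_0e^{kV}&&\text{for }z\le R,\label{Wup}\\
P-P_R&\le C_R\sqrt\delta+c_0e^{-kV}&&\text{for }z\ge-R.\label{WupR}
\end{align}
For $z\le-R$ we have $V\le z/N+C$ by \eqref{boot} and \eqref{drift}, so $e^{kV}\le Ce^{6\gamma z}\le Ce^{-6\gamma R}E$. With $R$ large and $\delta$ small, \eqref{Wlow} and \eqref{Wup} yield $|W|\le\eta E/2$ for $z\le-R$.

\smallskip
\emph{Step 4: enlarging the region of control.} Let $-R\le z\le-R/2$. Then $W\ge-\eta$ by \eqref{Wlow}, so
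\[
P-P_R=W+(P_L-P_R)\ge R/4-1.
\]
By \eqref{WupR}, $c_0e^{-kV}\ge R/8$. Inserting this in \eqref{Wup} gives $W\le C_R\sqrt\delta+8c_0^2/R\le\eta$. Therefore
\begin{equation}\label{Wwide}
|W|\le\eta\min(1,E)\qquad\text{for }z\le-R/2.
\end{equation}
Take $R\ge2\ell+10N+6$. For $t\ge1$ consider the rectangle
\[
[X(t)-R-3,\ X(t)-R+\ell+2]\times[t-1,t].
\]
On it $\operatorname{osc}P\le C\eta$, by \eqref{Wwide} and \eqref{Xslow}. On its left side $\operatorname{osc}V\le C$, by \eqref{boot}. If $\eta$ is small, depending only on $N$, Lemma \ref{lem_pure} and Step 1 give $v\le C$ for $z\le-R+\ell+1$. For $t\le1$ this bound is again Lemma \ref{lem_global}.

Thus \eqref{far} extends to $z\le-R+\ell+1$, and $|\cH W|\le C|W_x|+C\delta E$ there. By (E2) and \eqref{Wwide},
\begin{equation}\label{asmall}
|a-a_L|\le C\eta E\qquad\text{for }z\le-R+\ell.
\end{equation}

\emph{Step 5: bounds for $Y$.} For $z\le-R+\ell$ and small $\eta$, \eqref{asmall} shows that $b(a)\ge k/2$ and that the last term of \eqref{eqY} is at most $C\eta E$ in absolute value. Let
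\[
y(z)=-\frac2k\log\big(1-e^{-\gamma\ell}E\big),\qquad z<-R+\ell.
\]
Then $y''=\gamma y'+\frac k2y'^2$ and $y'\ge E/C$, and $y\to\infty$ as $z\to-R+\ell$. At a positive maximum of $Y-y$ we would have $v=v_L+y'$, and hence
\[
\cH(Y-y)\le-\tfrac k2(2v_L+y')y'+C\eta E+\gamma y'+y''\le-4\gamma y'+C\eta E<0.
\]
This is impossible, so $Y\le y$. For $z\le-R$ this gives $Y\le\frac4ke^{-\gamma\ell}E\le E/2$.

At a negative minimum of $Y+E/2$ over $\R\times[0,T']$ we would have $0\le v=v_L-\gamma E/2$. Then $E\le2N/\gamma$, that is, $z\le-R+\ell$. There $b(a)(v+v_L)\ge3\gamma$, and
\[
\cH(Y+E/2)\ge\big(\tfrac32\gamma^2-\gamma^2-C\eta\big)E>0.
\]
This is also impossible, so $Y\ge-E/2$.

All the conditions on $\eta$ depend only on $N$, so the order of the choices is consistent. Hence \eqref{boot} holds for all times, and so do \eqref{far}--\eqref{asmall}.
\end{proof}

From now on $R$ is fixed, and constants may depend on it.

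\begin{prop}\label{prop_corner}
There is $C$ such that, for small $\delta$,
\[
|P-\max(P_L,P_R)|\le C\big(\sqrt\delta+e^{-t/C}\big)\qquad\text{for }|z|\le3R,\ t\ge C.
\]
\end{prop}

\begin{proof}
The lower bound follows from \eqref{Wlow} and its reflection. For the upper bound, let $\mu_1=\gamma\inf_{z\le R}h'/h>0$. By \eqref{Lh}, $\cL(e^{-\mu_1t}h)\ge0$ for $z\le R$. By \eqref{boot} and $W_x\le1$, we have $W\le Ch$ for $z\le R$ at all times. We repeat the comparison of Step 3 from an initial time $t_0$, using \eqref{bdry} on $z=R$, and get
\[
W\le\big(\sqrt\delta+Ce^{-\mu_1(t-t_0)}\big)h+c_0e^{-k\mu t_0}e^{kV}\qquad\text{for }z\le R,\ t\ge t_0.
\]
For large $t$ we have $V>0$ on $z\ge R$. Taking $t_0=t/2$, we obtain the required upper bound for $P-P_L$ wherever $V\le0$. By reflection it holds for $P-P_R$ wherever $V\ge0$.
\end{proof}

\section{The Solution Inside the Shock Layer}\label{sec_inner}

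Proposition \ref{prop_corner} says that the graph of $P$ is close to a corner at unit scale. We show that this persists at smaller and smaller scales, as long as the mass of $v$ at the current scale is large.

\subsection{Improvement of Flatness}
Fix $K\ge1$, and write $x_+=\max(x,0)$.

\begin{defn}
A cylinder $Q_r(x_0,t_0)$ is \emph{$\eta$-flat} if $|P-p-(x-x_0)_+|\le\eta r$ on it for some constant $p$, and $V$ oscillates by at most $K$ on each of its two lateral sides. Its \emph{mass} is $V(x_0+r,t_0)-V(x_0-r,t_0)$.
\end{defn}

\begin{lem}\label{lem_flat}
There are $\theta_0\in(0,\frac18)$ and $C_0$, depending only on $K$, such that for each $\theta\in(0,\theta_0]$ there is $\eta_\theta>0$ with the following properties. Let $Q_r(x_0,t_0)$ be $\eta$-flat for a solution of \eqref{av}, with $0<\eta\le\eta_\theta$.
\begin{enumerate}
\item[(i)] At time $t_0$, on $\theta r/4\le|x-x_0|\le r/2$, we have $v\le C_\theta/r$. On the left part of this set $a\le\theta$, and on the right part $a\ge1-\theta$.
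\item[(ii)] If the mass is at least $1/\eta$, there is $x_1$ with $|x_1-x_0|\le\theta r/4$ such that $Q_{\theta r}(x_1,t_0)$ is $\eta/2$-flat and, at time $t_0$,
\begin{equation}\label{incr}
\Big|\int_{x_0-r}^{x_1-\theta r}v\,dx-\frac{\log(1/\theta)}{b_1}\Big|
+\Big|\int_{x_1+\theta r}^{x_0+r}v\,dx-\frac{\log(1/\theta)}{b_2}\Big|\le C_0.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
By scaling and translation we may assume that the cylinder is $Q_1$ and that $p=0$. Part (i) is Lemma \ref{lem_pure} and its reflection.

Below, $c$, $C$ and $C_1$ depend only on $K$. Fix a small $\theta$, and consider any sequence of solutions for which $Q_1$ is $\eta_n$-flat with mass $M_n\ge1/\eta_n$, where $\eta_n\to0$. It suffices to prove the conclusion of (ii) for large $n$ along a subsequence. Normalize $V_n(-1,0)=0$, so that $V_n(1,0)=M_n$.

\smallskip
\emph{Step 1: the limit on each side.} By Lemma \ref{lem_pure} and interior regularity, along a subsequence
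\[
V_n\to V,\qquad P_n/\eta_n\to F,\qquad a_n\to0
\]
smoothly on compact subsets of $(-1,0)\times(-1,0]$. Here $|F|\le1$ and $V\ge-K$. Since $G(a)/a\to2b_1$ as $a\to0$, the limits satisfy
\[
\cH V=-b_1V_x^2,\qquad \cH F=-2b_1V_xF_x.
\]
It follows that $\phi=e^{-b_1V}$ and $\psi=F\phi$ are caloric, with $|\psi|\le\phi\le C$.

Let $0<\sigma<1$. By the reflection of Lemma \ref{lem_pure}, $V_n-M_n$ is bounded on $\{x=\sigma,\ t\ge-3/4\}$. So the bounded subcaloric functions $e^{-b_1V_n}$ tend to zero uniformly there. Comparison on $[-1,\sigma]\times[-3/4,0]$ gives
\[
\phi(x,t)\le C\operatorname{erf}\Big(\frac{\sigma-x}{2\sqrt{t+3/4}}\Big).
\]
Letting $\sigma\to0$, we see that $\phi$ and $\psi$ vanish continuously at $x=0$ for $t>-3/4$. Their odd extensions are therefore caloric and bounded on $(-1,1)\times(-3/4,0]$.

By \eqref{KO}, $\phi(-\frac12,t)\ge c$ for $t\ge-3/4$. Comparison with a fixed caloric function and Hopf's lemma give $\phi\ge c|x|$ on $S=[-\frac12,0)\times[-\frac12,0]$. The quotients $\phi/x$ and $\psi/x$ are smooth and even in $x$, with bounds depending only on $K$. Hence there is $F_L\in[-1,1]$ such that, on $S$,
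\begin{equation}\label{limit}
|F-F_L|\le C(x^2+|t|),\qquad |V_t|\le C,\qquad \big|b_1V+\log|x|\big|\le C.
\end{equation}
The reflected statements hold for the limits of $(P_n-x)/\eta_n$ and $V_n-M_n$ in $x>0$, with a constant $F_R\in[-1,1]$.

\smallskip
\emph{Step 2: across the interface.} We claim that for large $n$,
\begin{equation}\label{newcorner}
\big|P_n-\max(\eta_nF_L,\ x+\eta_nF_R)\big|\le C\theta^2\eta_n
\qquad\text{for }|x|\le2\theta,\ -\theta^2\le t\le0.
\end{equation}
By monotonicity and \eqref{limit}, $P_n(x,t)\ge P_n(-2\theta,t)\ge\eta_n(F_L-C\theta^2)$. This inequality and its reflection give the lower bound in \eqref{newcorner}.

For the upper bound, the reflection of \eqref{KO} gives
\[
P_n\le x_++\eta_n\le C_1\big(\eta_n+e^{k(V_n-M_n)}\big)\qquad\text{in }Q_1\cap\{t\ge-3/4\}.
\]
Set $\Phi_n=P_n-2C_1e^{k(V_n-M_n)}$. In this region,
\[
\cL\Phi_n\le0,\qquad \Phi_n\le C_1\eta_n,\qquad \Phi_n\le2C_1\eta_n-x_+,
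\]
where $\cL$ belongs to the $n$th solution. Choose $\sigma\in(0,\theta)$ with $e^{-\theta^2/(4\sigma^2)}\le\theta^2$. On $[-\sigma,\sigma]\times[-2\theta^2,0]$ let
\[
h_n=\eta_n\Big(F_L+C\theta^2+2(C_1+1)\,e^{-(t+2\theta^2)/(4\sigma^2)}\cos\frac{x-\sigma}{2\sigma}\Big).
\]
This function is caloric and nondecreasing in $x$, so $\cL h_n\ge0$. For large $n$ we have $\Phi_n\le h_n$ on the parabolic boundary. On the left side this follows from \eqref{limit}, on the bottom from $\Phi_n\le C_1\eta_n$, and on the right side from $\Phi_n\le2C_1\eta_n-\sigma$. Therefore
\[
\Phi_n\le\eta_n(F_L+C\theta^2)\qquad\text{for }|x|\le\sigma,\ t\ge-\theta^2.
\]
For large $n$, all points with $t\ge-\theta^2$ and $V_n\le M_n/2$ lie in $x<\sigma$. At such points $P_n-\Phi_n\le2C_1e^{-k/(2\eta_n)}=o(\eta_n)$. Using the monotonicity of $P_n$ and \eqref{limit} for $x\le-\sigma$, we conclude that
\[
P_n\le\eta_n(F_L+C\theta^2)\qquad\text{where }V_n\le M_n/2,\ t\ge-\theta^2.
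\]
By reflection, $P_n-x\le\eta_n(F_R+C\theta^2)$ where $V_n\ge M_n/2$ and $t\ge-\theta^2$. This proves \eqref{newcorner}.

\smallskip
\emph{Step 3: conclusion.} Let $x_1=\eta_n(F_L-F_R)$, which tends to zero. The maximum in \eqref{newcorner} equals $\eta_nF_L+(x-x_1)_+$. Choose $\theta_0$ with $C\theta_0\le\frac12$. Then the error in \eqref{newcorner} is at most $\theta\eta_n/2$. By \eqref{limit}, the oscillation of $V_n$ on each lateral side of $Q_\theta(x_1,0)$ is at most $C\theta^2+o(1)\le K$. The last estimate in \eqref{limit} and its reflection give \eqref{incr}.
\end{proof}

\subsection{Height and Composition of the Spike}

\begin{prop}\label{prop_inner}
Assume $\mathrm{(H)}$ with $\delta$ sufficiently small, depending only on $N$. Let $r_*=2R+4$ and $\varphi\in C[0,1]$. Then
\begin{align}
\log\sup_xv(x,t)&=\kappa M(t)+o(t),\label{rate}\\
\int_{|z|\le r_*}\varphi(a)v\,dx&=\kappa\Big(\frac{\varphi(0)}{b_1}+\frac{\varphi(1)}{b_2}\Big)M(t)+o(t)\label{split}
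\end{align}
as $t\to\infty$, uniformly over all triples satisfying $\mathrm{(H)}$ with $T>t$.
\end{prop}

\begin{proof}
For small $\delta$, the cylinder $Q_{r_*}(X(t),t)$ lies in $|z|\le3R$, and its lateral sides lie in $|z|\ge R$. By Proposition \ref{prop_outer}, the oscillation of $V$ on these sides is bounded by some $K=K(N)\ge1$. We use this $K$ in the definition of flatness. On the cylinder, $\max(P_L,P_R)$ is within $C\delta$ of a constant plus $(x-X(t))_+$. By Proposition \ref{prop_corner}, we can fix $\delta$ so that the cylinder is $\eta_{\theta_0}$-flat for all large $t$. Its mass is $M(t)+O(1)$, which tends to infinity by \eqref{drift}. At time $t$ we have $v\le C$ for $|z|\ge r_*/2$.

Now let $\theta\le\theta_0$ be arbitrary, subject to $\Lambda:=\log(1/\theta)\ge2\kappa(C_0+1)$. For large $t$ we first apply Lemma \ref{lem_flat} with ratio $\theta_0$, a number of times depending on $\theta$ but not on $t$. This gives an $\eta_\theta$-flat cylinder $Q^0$ whose radius $r_0$ is independent of $t$ and whose mass is $M(t)+O_\theta(1)$. In each application, the middle half of the new cylinder contains the interval $|x-x_0|\le\theta_0r/4$ omitted in (i). Hence $v(\cdot,t)\le C_\theta$ outside the middle half of $Q^0$.

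Next we apply Lemma \ref{lem_flat} repeatedly with ratio $\theta$ and $\eta=\eta_\theta$. We obtain nested $\eta_\theta$-flat cylinders $Q^j$ of radius $r_j=\theta^jr_0$. By \eqref{incr}, each step lowers the mass by $\Lambda/\kappa$, up to an error $C_0$. So there is a first $n$ for which $Q^n$ has mass less than $1/\eta_\theta$. For large $t$ we have $n\ge1$, and
\begin{equation}\label{count}
n\Lambda=\kappa M(t)\big(1+O(1/\Lambda)\big)+O_\theta(1).
\end{equation}

By (i), $v(\cdot,t)\le C_\theta/r_n$ outside the middle half of $Q^n$. On $Q^n$ we have $\operatorname{osc}V\le1/\eta_\theta+2K$, so (E1) gives the same bound on the middle half. On the other hand, $Q^{n-1}$ has mass at least $1/\eta_\theta$, so $\sup_xv\ge1/(2\eta_\theta r_{n-1})$. Thus
\[
\log\sup_xv(x,t)=n\Lambda+O_\theta(1).
\]
We insert \eqref{count}, use $M(t)\le C(1+t)$, and let first $t\to\infty$ and then $\theta\to0$. This proves \eqref{rate}.

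Between the left sides of $Q^1$ and $Q^n$ we have $a\le\theta$ at time $t$, by (i). By \eqref{incr}, the integral of $v$ over this interval is $(n-1)(\Lambda/b_1+O(1))$. Between the right sides we have $a\ge1-\theta$, and the integral is $(n-1)(\Lambda/b_2+O(1))$. The rest of $\{|z|\le r_*\}$ carries mass $O_\theta(1)$. The same passage to the limit proves \eqref{split}.
\end{proof}

\section{Completing the Proofs}\label{sec_complete}

We return to the variables $(\beta,v)$ and to general $\epsilon$.

\subsection{Proof of the Main Theorem}
The function $u(x,t)=u_\epsilon(\epsilon x,\epsilon t)$ and the constants $u_L,u_R$ satisfy (H) with $T=\infty$ and with $\delta/(\rho_1-\rho_2)$ in place of $\delta$. The potentials of the constant states are affine, so \eqref{XM} gives
\[
X(t)=X(0)+st,\qquad M(t)=e_0t+O(1).
\]
Let $L=R+2+4N$. Proposition \ref{prop_outer} gives \eqref{main_outer}. It also gives
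\[
\int_{st-L}^{st+L}v\,dx=V(st+L,t)-V(st-L,t)=M(t)+O(1),
\]
which is \eqref{main_mass} after rescaling. Since $v_\epsilon\ge0$ and $\beta_\epsilon$ is bounded, \eqref{main_weak} follows. Finally, \eqref{main_rate} and \eqref{main_split} follow from Proposition \ref{prop_inner} at time $t/\epsilon$, together with Proposition \ref{prop_outer}, because $\kappa/b_i=\rho_i/(\rho_1+\rho_2)$. \qed

\subsection{Proof of Theorem \ref{thm_curved}}
For $i=L,R$, let $u_{i,\epsilon}$ solve \eqref{visc} with data $u_i^0$ on the whole line. We first recall why $u_{i,\epsilon}\to u_i$.

In case (A1), $\beta$ stays constant and $v$ solves a viscous Burgers equation. So $v$ remains in $[1/N,N]$ and converges to the entropy solution in $L^1_{\rm loc}(\R)$, locally uniformly in time \cite{Kruzhkov}.

In case (A2) we use the Cauchy--Kovalevskaya argument with a weighted norm, as in \cite{Caflisch}. Choose a strip $|\mathrm{Im}\,x|<r$ on which $u_i^0$ and its derivative are bounded and $\mathrm{Re}\,\beta\ge\rho_2/2$. The heat semigroup preserves these bounds. Let $|w|_y$ denote the supremum of $|w|$ over $|\mathrm{Im}\,x|\le y$. For a large $A$, put
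\[
d=r-y-At,\qquad \|w\|=\sup_{y,t\ge0,\ d>0}\big(|w(t)|_y+d^{1/2}|w_x(t)|_y\big).
\]
Cauchy's estimate gives $|w_{xx}(t)|_y\le Cd^{-3/2}\|w\|$. Integrating in time, we find
\[
\Big\|\int_0^te^{\epsilon(t-\tau)\partial_x^2}w_x(\tau)\,d\tau\Big\|\le\frac CA\|w\|\qquad\text{for all }\epsilon\ge0.
\]
So for large $A$ the Duhamel map of \eqref{visc} is a contraction on a small ball around $e^{\epsilon t\partial_x^2}u_i^0$, uniformly in $\epsilon\in[0,1]$. For real $x$ and $t\le r/(2A)$, the fixed points and their derivatives are bounded uniformly in $\epsilon$. For $\epsilon>0$ they equal $u_{i,\epsilon}$, by uniqueness. By compactness and the uniqueness of the fixed point at $\epsilon=0$, they converge locally uniformly to $u_i$. For a small $T$ independent of $\epsilon$, their values for $t<T$ lie in the set $\mathcal N_i$ defined with $2\delta$ and $2N$.

It follows in both cases that, for small $\epsilon$, the rescalings of $u_\epsilon$, $u_{L,\epsilon}$, $u_{R,\epsilon}$ satisfy (H) up to time $T/\epsilon$, with parameters $2N$ and $2\delta/(\rho_1-\rho_2)$. Indeed, the rescaled derivatives $\partial_xa_i$ are zero or $O(\epsilon)$.

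By Duhamel's formula, the potentials of $u_{i,\epsilon}$ that vanish at the origin converge locally uniformly to $U_i$. Comparing \eqref{XM} with \eqref{GRH}, we obtain
\[
\epsilon X(t/\epsilon)\to\xi(t),\qquad \epsilon M(t/\epsilon)\to m(t),
\]
and $m(t)\ge2\mu t$ by \eqref{drift}. Propositions \ref{prop_outer} and \ref{prop_inner} are uniform over all triples satisfying (H), so the three limits follow as in the proof of the Main Theorem. \qed

\end{document}
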